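# Biliaison classes in codimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, an integral subscheme of codimension three of $\mathbf P^n$ is minimal in its complete intersection biliaison class if and only if it admits no descending elementary biliaison. We give an explicit criterion for this. For arbitrary schemes the equivalence holds only in codimension two: it fails in every class of codimension at least three, and so does the Lazarsfeld–Rao property.

## 0. Introduction

Let $k$ be an algebraically closed field and $R=k[x_0,\dots,x_n]$. A *scheme of codimension $c$* will be a nonempty subscheme $V\subset\mathbf P^n$ whose homogeneous ideal $I_V$ is unmixed of height $c$. For $\dim V>0$ put
$$s(V)=\min\{t\mid H^0(\mathcal I_V(t))\ne0\},\qquad e(V)=\max\{t\mid H^{\dim V}(\mathcal O_V(t))\neq0\}.$$

All links are made with complete intersections. The *biliaison class* of $V$ consists of the schemes reached from $V$ by an even number of links. If the equations of the successive links have degree sums $\sigma_1,\sigma_2,\dots$, the *height* of the chain is $\sigma=\sum(\sigma_{2i}-\sigma_{2i-1})$. The chain shifts the modules $H^i_*(\mathcal I_V)$, $1\le i\le\dim V$, by $\sigma$ places to the right (see [Na]).

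An *elementary biliaison* of height $\sigma$ from $V$ to $V'$ is an isomorphism $I_{V'}/\mathfrak a\cong(I_V/\mathfrak a)(-\sigma)$, where $\mathfrak a$ is a complete intersection of height $c-1$. It is a composition of two links. It is *descending* if $\sigma<0$, and then it lowers the degree.

In codimension two, every member of a class is a deformation of a scheme obtained from a minimal one by basic double links. This is the Lazarsfeld–Rao property ([LR], [MDP], [BBM], [No], [Na]). Strano [S] removed the deformation for curves in $\mathbf P^3$. He proved that the minimal curves are those with no descending elementary biliaison, and he characterized them explicitly. Hartshorne [H1] extended the first statement to all schemes of codimension two.

In higher codimension the structure of these classes has remained open. Migliore and Nagel [MN] note that it is not even known whether minimality of degree and of shift agree. Descending biliaisons exist for arithmetically Gorenstein schemes of codimension three ([HSS], [MN]). The negative results of [H2], [HSS], [HMNU] and [MN] concern other procedures, namely Gorenstein biliaison and links of least degree.

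We prove two results.

*In characteristic zero, an integral scheme of codimension three is minimal, for degree or equivalently for shift, if and only if it admits no descending elementary biliaison. This can be read from its equations of degree at most $e(V)+n-s(V)$* (Theorem 1).

*Every biliaison class of codimension at least three contains non-minimal schemes that admit no descending elementary biliaison, even after a deformation with constant cohomology* (Theorem 2).

Thus Strano's characterization extends to integral curves in $\mathbf P^4$, while its unrestricted form holds exactly in codimension two. The schemes in Theorem 2 are not reduced. We do not decide the case of reduced reducible schemes, nor that of integral schemes of codimension at least four.

Section 1 states Theorem 1 and constructs the descending biliaisons. Section 2 expresses links through a Kac–Moody group. That idea is due to Guerrieri, Ni and Weyman [GNW], who developed it for perfect ideals. We need it for all unmixed ideals and give a direct construction. Section 3 proves minimality, making the coefficients of a chain of links generic as Huneke and Ulrich do in [HU]. Section 4 proves Theorem 2 and is independent of Sections 2 and 3. Section 5 gives consequences.

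## 1.

In Sections 1–3 we assume $\operatorname{char}k=0$. We identify varieties with their affine cones and write $Z(\cdot)$ for zero sets in $\mathbf A^{n+1}$.

**Theorem 1.** *Let $V\subset\mathbf P^n$, $n\ge4$, be integral of codimension three. Put $d=e(V)+n-s(V)$, and let $J$ be generated by the forms of degree $\le d$ in $I_V$. The following are equivalent:*

1. *$V$ has the least degree in its biliaison class;*
2. *$V$ admits no descending elementary biliaison;*
3. *one of the following holds:*
   - a) *$V$ is a linear space;*
   - b) *$\operatorname{ht}J\le1$;*
   - c) *$\operatorname{ht}J=2$ and $J$ is not a prime complete intersection.*

*If $V$ is not ACM, they are also equivalent to:*

4. *$V$ has the leftmost shift in its biliaison class.*

Clearly 1) and 4) each imply 2). In this section we prove that 2) implies 3).

Let $I$ be unmixed of height $c$, and put $E(I)=\operatorname{Ext}^c_R(R/I,R)$. If $\mathfrak a\subset I$ is a complete intersection of height $c-1$ with degree sum $a$, there is an exact sequence
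$$0\to R/\mathfrak a\to\operatorname{Hom}(I/\mathfrak a,R/\mathfrak a)\to E(I)(-a)\to0.\tag{1}$$
A homomorphism $\varphi:I/\mathfrak a\to R/\mathfrak a$ is multiplication by an element of the total ring of fractions of $R/\mathfrak a$. It is injective exactly when it is a unit at every minimal prime. Its image then satisfies $S_2$, so it defines an elementary biliaison unless $\varphi$ is surjective. Surjectivity forces $I$ to be a complete intersection.

The following obstruction, valid over any field, is modelled on [S, Proposition 1].

**Proposition 1.** *Let $\varphi$ have negative degree. Let $\mathfrak b\supset\mathfrak a$ be a homogeneous unmixed ideal of height $c-1$ that kills the class of $\varphi$ in $E(I)$, as happens if $\mathfrak b\subset I$. Then $\varphi$ is nilpotent at every minimal prime of $\mathfrak a$ at which $\mathfrak b\ne\mathfrak a$. In particular, $\varphi$ is not injective if $\mathfrak b\neq\mathfrak a$.*

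*Proof.* By (1), $\varphi\mathfrak b\subset R/\mathfrak a$. The ideal $\mathfrak b/\mathfrak a$ is contracted from the total ring of fractions, so $\varphi$ maps it into itself. Since $\varphi$ lowers degrees, some power of $\varphi$ kills $\mathfrak b/\mathfrak a$. ∎

Now let $c=3$, and let $f=\sum f_ie_i\in R^p$ list generators of $I$, of degrees $a_i$. The Koszul cohomology
$$H^3(f)=\{\Phi\in\textstyle\bigwedge^3R^p\mid f\wedge\Phi=0\}\big/f\wedge\bigwedge^2R^p$$
is isomorphic to $E(I)$. We use the following standard form of this fact, which also holds after localization.

**(K)** If $\beta_1,\beta_2,\beta_3$ are linear forms on $R^p$ and the $Q_i=\beta_i(f)$ form a regular sequence, then $\Phi\mapsto\Phi(\beta_1,\beta_2,\beta_3)$ identifies $H^3(f)$ with $((Q_1,Q_2,Q_3):I)/(Q_1,Q_2,Q_3)$.

For $\mathfrak a=(Q_1,Q_2)$, a cocycle $\Phi$ gives the homomorphism $\varphi:\beta(f)\mapsto\Phi(\beta_1,\beta_2,\beta)$. If $\deg\Phi_{ikl}=a_i+a_k+a_l-b$, then $\deg\varphi=\deg Q_1+\deg Q_2-b$.

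For $I=I_V$ as in Theorem 1, we take minimal generators with $s=s(V)=a_1\le a_2\le\cdots$. They are irreducible, because $I$ is prime. By local duality, the initial degree of $E(I)$ is $-(s+d+1)$.

**Proposition 2.** *Let $\delta\ge a_3$ and let $\Phi$ be a homogeneous cocycle. At least one of the following holds:*

- i) *$\Phi$ is cohomologous to a cocycle with $\Phi_{ikl}=0$ whenever $a_i,a_k,a_l\le\delta$;*
- ii) *for general $Q\in I_\delta$, the homomorphism given by $\Phi$ on $\mathfrak a=(f_1,Q)$ is a unit along every component of $Z(\mathfrak a)$ not contained in $Z(I_\delta)$.*

*For general $Q$, such components exist.*

*Proof.* The last assertion holds because $I_\delta$ has dimension at least two modulo $f_1$.

Consider only the indices with $a_i\le\delta$. Suppose that $\Phi_{1ik}=f_1X_{ik}$ for all $1<i<k$. Subtracting $f\wedge\sum X_{ik}e_i\wedge e_k$ makes these components zero. Then $f\wedge\Phi=0$ gives i).

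Otherwise the alternating matrix $(\Phi_{1ik}(x))$ is nonzero at a general $x\in Z(f_1)$. Write $Q=\beta(f)$ with $\beta\in\bigoplus R_{\delta-a_i}$. The pairs $(x,\beta)$ with $x\in Z(f_1)\setminus Z(I_\delta)$ and $Q(x)=0$ form an irreducible variety. For fixed $x$, the value $\beta(x)$ runs through a hyperplane, and a hyperplane cannot lie in the kernel of a nonzero alternating form. Hence $\Phi(e_1^*,\beta,\cdot)(x)=0$ defines a proper closed subset of this variety. A dimension count gives ii). ∎

*Proof that 2) implies 3).* A nonlinear complete intersection descends by lowering the degree of one equation. So assume that $V$ is not a complete intersection and that 3) fails. Choose a nonzero class in $E(I)$ of degree $-(s+d+1)$.

If $J=(f_1,f_2)$ is prime, (1) gives a nonzero homomorphism $I/J\to R/J$ of negative degree. It is injective because $R/J$ is a domain.

If $\operatorname{ht}J=3$, apply Proposition 2 with $\delta=d$. Case i) is excluded by (K). Case ii) gives an injective homomorphism of degree $-1$.

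In both cases $V$ admits a descending elementary biliaison. ∎

## 2.

For $p,q\ge3$, let $\Delta$ be the tree formed by the two chains
$$2-3-4-\cdots-p,\qquad 2-3-4'-\cdots-q',$$
which share their first two vertices. Let $\mathfrak g$ be its Kac–Moody algebra [K] and $G$ the associated group over $k$ [PK]. We use the Birkhoff decomposition $G=\bigcup_wB^-wB^+$, with $w$ in the Weyl group, and the Levi decomposition of parabolic subgroups ([PK], [Re]).

Let $L$ be the irreducible highest weight module for the fundamental weight of vertex $2$, with highest weight vector $e_1$. The two chains give groups $SL(F)$ and $SL(F')$ generating $G$, where
$$F=\langle e_1,\dots,e_p\rangle\subset L,\qquad F'=\langle e_1,e_2,e_3,e'_4,\dots,e'_q\rangle\subset L.$$

Grade $L$ by *level*, the number of times the simple root $\alpha_{4'}$ has been subtracted from the highest weight. Let $\mathfrak n=\bigoplus_{\ell\ge1}\mathfrak n_\ell$ be the sum of the negative root spaces of positive level. All the pieces $L_\ell$ and $\mathfrak n_\ell$ are finite dimensional, and $\mathfrak n_1$ generates $\mathfrak n$. Reading highest weights gives
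$$L_0=F,\qquad\mathfrak n_1=\textstyle\bigwedge^2F\otimes\Xi,\qquad L_1=\bigwedge^3F\otimes\Xi,\qquad\Xi=\langle\xi_1,\dots,\xi_{q-3}\rangle.$$
Here $\mathfrak n_1$ acts on $F$ by exterior multiplication, and $e'_{3+j}=e_1\wedge e_2\wedge e_3\otimes\xi_j$.

For a $k$-algebra $A$ put $\widehat L_A=\prod L_\ell\otimes A$ and $N(A)=\exp(\prod\mathfrak n_\ell\otimes A)$. Let $\pi$ be the projection to level zero. The groups $N(A)$, $SL(F_A)$ and $SL(F'_A)$ act on $\widehat L_A$, and each coordinate of a transform depends on only finitely many coordinates of the original vector. Since $\mathfrak n_1$ is spanned by real root vectors, every element of $N(k)$ agrees with an element of $G$ up to any prescribed level.

Over a field, the stabilizer in $N$ of a nonzero $f\in F$ is the abelian group
$$N_f=\exp(f\wedge F\otimes\Xi).\tag{2}$$
To see this we may take $f=e_1$. By [K, Theorem 2.2], a nonzero negative root vector kills $e_1$ exactly when its root does not involve $\alpha_2$. Deleting vertex $2$ leaves a diagram of type $A$, whose negative roots of positive level are those of $e_1\wedge F\otimes\Xi$.

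Lengthening the chains gives a diagram $\widetilde\Delta\supset\Delta$, with $L\subset\widetilde L$. We mark all its objects with a tilde.

**Proposition 3.**

- i) *For $h\in\widetilde G$, either $\dim\pi h(L)\le2$, or $\pi h|_L=A\pi h_0$ with $A\in GL(\widetilde F)$ and $h_0\in G$.*
- ii) *For $h\in G\,N(k)$, the map $M(h)=\pi h|_F$ has rank at most two or is invertible. In the second case $\pi h=A\pi h^+$, where $A\in GL(F)$, $h^+\in G$, and $h^+-1$ strictly lowers levels.*
- iii) *If $h\in G\,N(k)$ and $M(h)f\ne0$, then $M(h\zeta)$ is invertible for some $\zeta\in N_f$.*

*Proof.* Let $P^\pm$ denote the opposite parabolic subgroups obtained by deleting vertex $4'$. The group $P^-$ preserves $\ker\pi$.

i) Write $h=h_1wh_2$, with $h_1\in\widetilde P^-$, with $h_2$ in the positive parabolic subgroup of $\Delta$, and with $w$ minimal in its double coset. The element $h_2$ acts on $L$ through the torus and $G$. So $w=1$ gives the second alternative.

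Suppose that $\dim\pi w(L)\ge3$, and let $\mu_i$ be the weight of $e_i$. At least three of the $w^{-1}\mu_i$ are weights of $L$. Minimality of $w$ gives $w^{-1}\mu_1>w^{-1}\mu_2>\cdots$, so the first three are weights of $L$. Hence, for $\lambda=\mu_1+\mu_2+\mu_3$, the difference $\lambda-w^{-1}\lambda$ involves only roots of $\Delta$.

The weight $\lambda$ is dominant and is not fixed by the reflection in $\alpha_{4'}$. Thus $w^{-1}$ is minimal modulo the stabilizer of $\lambda$. It follows that every simple root in a reduced word for $w$ occurs in $\lambda-w^{-1}\lambda$. So $w$ lies in the Weyl group of $\Delta$, and $w=1$.

ii) By approximation we may assume $h\in G$. Apply the proof of i) to the subdiagram $2-3-\cdots-p$. It shows that the rank is at most two unless $h\in P^-P^+$. In that case take $h^+$ in the unipotent radical of $P^+$.

iii) Again assume $h\in G$. Using $SL(F)$ on both sides, we may assume that $f=e_1$ and that $he_1$ has nonzero $e_1$-coordinate. The Birkhoff decomposition then gives $h=blu$, where $b\in B^-$ and $lu$ is the Levi decomposition of an element stabilizing $ke_1$.

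This Levi factor has type $A$. It normalizes the unipotent radical, which lies in $B^+$. The group $N_{e_1}$ parametrizes the big cell of its Grassmannian for vertex $4'$. The translate of this cell by $l$ meets the cell, so $l\zeta\in P^-P^+$ for some $\zeta\in N_{e_1}$. Then $h\zeta=b(l\zeta)(\zeta^{-1}u\zeta)\in P^-P^+$. ∎

A *grading* is an integral affine function on the weights of $L$. It is determined by arbitrary degrees for the $e_i$ and the $e'_j$, and it also grades $\mathfrak n$. We write
$$\deg e_i=a_i,\qquad\deg(e_i\wedge e_l\otimes\xi_j)=a_i+a_l-c_j.$$
An element of $\widehat L_R$, or of $N(R)$ in logarithmic coordinates, is *homogeneous* if each coefficient is a form of the degree of its weight. Let $K$ be the fraction field of $R$.

Let $I$ be unmixed of height three. A *structure vector* for $I$ is a homogeneous element
$$v=f+\sum_j\Phi_j\otimes\xi_j+(\text{higher levels})\in\widehat L_R$$
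such that the entries of $f$ generate $I$, $v\in N(K)f$, and the classes of the $\Phi_j$ generate $H^3(f)$. The second condition ensures that the $\Phi_j$ are cocycles.

**Proposition 4.** *Choose nonzero homogeneous generators $f_i$ of $I$ and homogeneous cocycles $\Phi_j$ generating $H^3(f)$. Put $X_i=f_i^{-1}\sum_j\Phi_j(e_i^*,\cdot,\cdot)\otimes\xi_j$. There are homogeneous $\nu_i\in N(R_{f_i})$, with level one term $X_i$, such that*
$$\nu_l=\nu_i\exp(X_l-X_i).$$
*The vector $v=\nu_if$ is independent of $i$ and is a structure vector with the given $f$ and $\Phi_j$.*

*Proof.* We have $f\wedge X_i=\sum\Phi_j\otimes\xi_j$. So the elements $\exp(X_l-X_i)$ lie in the abelian group $N_f$ and form a Čech cocycle.

Start with $\nu_i=\exp X_i$. If the required identities hold below level $\ell\ge2$, the error in level $\ell$ is an additive Čech $1$-cocycle with values in $\mathfrak n_\ell$. It is a homogeneous coboundary because $H^2_I(R)=0$, so we can correct the $\nu_i$ in level $\ell$. This constructs the $\nu_i$ by induction. The coordinates of $v$ lie in $\bigcap R_{f_i}=R$. ∎

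Write $v_\varepsilon$ for the vector obtained by multiplying the level $\ell$ part of $v$ by $\varepsilon^\ell$. Structure vectors for $I$ are preserved by:

- the substitution $v\mapsto v_\varepsilon$ for $\varepsilon\in k^*$;
- homogeneous elements of $N(R)$ and of $SL(F_R)$;
- signed permutations in $SL(F)$, with the grading transported;
- lengthening the diagram, which adds zero generators and zero cocycles of arbitrary degrees.

**Proposition 5.** *Let $v$ be a structure vector for $I_V$, and let $V'$ be reached from $V$ by an even chain of links of height $\sigma$. There are a diagram $\widetilde\Delta\supset\Delta$, gradings $\deg$ and $\deg'$ of $\widetilde L$ with $\deg$ extending the given one, indeterminates $t$ of positive degrees, and a product $g(t)$ of elements of $SL(\widetilde F_{k[t]})$ and $SL(\widetilde F'_{k[t]})$ such that:*

- i) *$g(t)$ is homogeneous from $\deg$ to $\deg'$, and $\sum_i(\deg'e_i-\deg e_i)=(\widetilde p-2)\sigma$;*
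- ii) *for a suitable substitution of forms $t=r$, the entries of $\pi g(r)v$ generate $I_{V'}$, and the equations of the links are the first three coordinates of partial products applied to $v$.*

*Proof.* Suppose first that $f_1,f_2,f_3$ link $I$ to $I'$. We claim that the same $v$ is a structure vector for $I'$ once the two chains are interchanged.

Its component in $F'$ has entries $f_1,f_2,f_3$ and the $(\Phi_j)_{123}$, and these generate $I'$ by (K). Since $f_1\ne0$, the vector $v$ lies in the orbit of $f_1e_1$ under the full completed negative unipotent group over $K$. This gives the second condition for either chain. The $123$-components of the new cocycles are $f_4,\dots,f_p$, so (K) gives the third condition. This proves the claim.

For an arbitrary link, first add three zero generators with the degrees of its equations. Turn them into those equations by elementary matrices, and move them to the first three places. Then interchange the chains.

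Do this for each link in turn, and regard all the operations as acting in the final diagram. Replace the coefficients of positive degree in the elementary matrices by indeterminates. This gives $g(t)$.

An operation in $SL(\widetilde F)$ preserves $\sum a_i$. An operation in $SL(\widetilde F')$ preserves $a_i-(a_1+a_2+a_3)$ for $i>3$. So a pair of links with degree sums $\sigma_1,\sigma_2$ changes $\sum a_i$ by $(\widetilde p-2)(\sigma_2-\sigma_1)$. ∎

## 3.

We now prove that 3) implies 1) and 4). Case a) is clear, so assume b) or c).

Apply Proposition 4 to minimal generators $f_i$ of $I=I_V$ and to minimal generators $\Phi_j$ of $H^3(f)$. Then $c_j\le s+d+1$ for all $j$. Fix an even chain of links from $V$ to some $V'$, and let $g(t)$ be as in Proposition 5. Let $\mathfrak n_{\ge0}\subset\mathfrak n$ be the sum of the root spaces of nonnegative degree, and let $N_{\ge0}\subset N$ be its group.

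**Proposition 6.** *Let $S$ be an irreducible cone. Take a set of indices such that the corresponding $f_i$ vanish simultaneously only in codimension $\ge2$ on $S$. Let $\nu_i\in N(R_{f_i})$ be any homogeneous elements such that the $\nu_i^{-1}\nu_l$ take values in $N_{\ge0}$ on $S$. Then the $\nu_i$ take values in $N_{\ge0}$ on $S$.*

*Proof.* Working level by level, write $\nu_i=\exp(\Omega_i)\eta_i$ uniquely, with $\eta_i\in N_{\ge0}$ and $\Omega_i$ supported in negative degrees. On $S$ the $\Omega_i$ agree. Their coordinates are homogeneous functions of negative degree, regular outside codimension two. Such functions extend to the normalization of $S$, whose ring is nonnegatively graded. Hence they vanish. ∎

Let $\Gamma\subset SL(F)$ be the unipotent group of transformations
$$(\gamma f)_i=f_i+\sum_{a_l<a_i}\gamma_{il}f_l.$$
It normalizes $N_{\ge0}$. Let $\mathcal P$ be the affine space of triples $(t,\eta,\gamma)$, where $\gamma\in\Gamma$ and $\eta\in N_{\ge0}$. We take $\eta$ modulo levels so high that they affect none of the finitely many coordinates in Proposition 5 ii). Put $h=g(t)\eta\gamma$.

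All coordinates of $\mathcal P$ have nonnegative degree. Write $\mathcal P=\mathcal P_0\times\mathcal P_+$ according as the degree is zero or positive. Define
$$\mathcal Z=\{\pi h\,v_\varepsilon(x)=0\}\subset\mathcal P\times\mathbf A^{n+1}\times\mathbf A^1.$$
We need two facts about it.

**(A)** *After a general substitution of forms for the coordinates of $\mathcal P$, and for general $\varepsilon$, the entries of $\pi hv_\varepsilon$ define a scheme of codimension three and degree $\deg V'$.*

Indeed, $\eta\gamma v_\varepsilon$ is a structure vector for $I$. The condition that the successive triples in Proposition 5 be regular sequences is open, and it holds at $t=r$, $\eta=\gamma=1$, $\varepsilon=1$. So we obtain a chain of links whose equations have the original degrees.

**(B)** *No component of $\mathcal Z$ of codimension $\le2$ dominates $\mathcal P_0\times\mathbf A^1$.*

Otherwise a general fibre contains a cone of codimension $\le2$ in $\mathcal P_+\times\mathbf A^{n+1}$. This cone meets the graph of every homogeneous substitution, since both contain the origin. The intersection has codimension $\le2$ in the graph, contrary to (A).

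**Proposition 7.** *For a suitable choice of the cocycles $\Phi_j$ in their classes, $M(h)=\pi h|_{\widetilde F}$ is invertible at a general point of $\mathcal P$.*

*Proof.* By Proposition 3 ii), it suffices to find one point where the rank is at least three.

**First case: b) holds, or $Z(J)$ has a component of codimension two not containing $V$.**

Let $S$ be $Z(f_1)$ or that component, respectively. Then $V\cap S$ has codimension at least two in $S$, and all the $f_i$ with $a_i\le d$ vanish on $S$. Since $d+1+s-c_j\ge0$, formula (2) gives $N_{f(x)}\subset N_{\ge0}$ for $x\in S\setminus V$. By Proposition 6, the $\nu_i$ take values in $N_{\ge0}$ on $S$.

In particular, the coordinates of $v$ of degree zero vanish on $S$. They are constants, so all coordinates of $v$ lie in $\mathfrak m=(x_0,\dots,x_n)$.

We use the theorem of Eisenbud and Evans [EE]. It says that if $E$ is a finitely generated module over a Noetherian local domain $(A,\mathfrak m)$ containing a field, and $y\in\mathfrak mE$, then the ideal $\{\lambda(y)\mid\lambda\in E^*\}$ has height at most $\operatorname{rank}E$. Apply it at $\mathfrak m$ to $E=\pi g(r)(L\otimes R)$ and $y=\pi g(r)v$. The entries of $y$ generate an ideal of height three. Therefore $\dim\pi g(t)L\ge3$ for general constant $t$.

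Fix $x\in S\setminus(V\cup V')$, and $i$ with $f_i(x)\ne0$. We have $\pi g(t)v(x)\neq0$ for $t=r(x)$, and hence for general $t$. For general $t$, Proposition 3 i) gives $\pi g(t)|_L=A\pi h_0$ with $h_0\in G$, and then $\pi h_0\nu_i(x)f(x)\ne0$.

By Proposition 3 iii), there is $\zeta\in N_{f(x)}$ such that $\pi g(t)\nu_i(x)\zeta$ is injective on $F$. Since $\nu_i(x)\zeta\in N_{\ge0}$, this case is proved.

**Second case: c) holds and a codimension two component $S$ of $Z(J)$ contains $V$.**

*Step 1: choice of the cocycles.* Call an index $i$ *$j$-low* if $a_i\le c_j-s-1$. If $e_i\wedge e_l\otimes\xi_j$ has negative degree, then both $i$ and $l$ are $j$-low. We can arrange that
$$(\Phi_j)_{ikl}=0\quad\text{whenever }i,k,l\text{ are }j\text{-low}.\tag{3}$$
Indeed, if there are three $j$-low indices, apply Proposition 2 with $\delta=c_j-s-1\le d$. The homomorphism there has degree $-1$, so Proposition 1 with $\mathfrak b=I_S$ excludes alternative ii).

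Let $\Theta$ be the common zero set of the $f_i$ with $a_i\le a_2$. It has codimension at least two. For these $i$, (3) shows that $X_i$ lies in $\mathfrak n_{\ge0}\otimes R_{f_i}$. Proposition 6, applied to $\mathbf A^{n+1}$, gives $\nu_i\in N_{\ge0}(R_{f_i})$ for these $i$. Together with (2), this yields:

**(C)** *If $\nu\in N(K)$ satisfies $\nu f=v$ and its level one term lies in $\mathfrak n_{\ge0}\otimes K$, then $\nu\in N_{\ge0}(K)$.*

*Step 2: the row space.* Suppose that $M(h)$ always has rank at most two. Let $\rho\le2$ be the largest rank of $\pi g(t)\eta|_F$. Let $\kappa\subset F^*$ be its row space at a pair $(t,\eta)$ where this rank is attained.

Choose a basis $\lambda_1,\dots,\lambda_\rho$ of $\kappa$ whose parts of highest degree are independent. The leading forms $Q_i$ of the polynomials $\lambda_i(\gamma f)$ do not depend on $\gamma\in\Gamma$, and they belong to a minimal generating system of $I$. They are therefore irreducible and nonproportional. So the zero set $Z_\gamma$ of these polynomials is nonempty of pure codimension $\rho$.

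We claim that $Z_\gamma\subset\Theta$ for all $\gamma$. Near a point $x\notin\Theta$ we have, for some $i$ with $a_i\le a_2$,
$$h\,v_\varepsilon(x)=g(t)\eta'\gamma f(x),\qquad\eta'=\eta\,\gamma\,\nu_{i,\varepsilon}(x)\,\gamma^{-1}\in N_{\ge0}.$$
Here $\nu_{i,\varepsilon}$ is obtained by scaling levels, so $\eta'=\eta$ at $\varepsilon=0$. If $x\in Z_\gamma\setminus\Theta$, then $\mathcal Z$ is defined by $\rho$ equations near $(t,\eta,\gamma,x,0)$. Its fibre over $\mathcal P\times\mathbf A^1$ through this point has codimension exactly $\rho$. A component of $\mathcal Z$ through the point therefore dominates $\mathcal P\times\mathbf A^1$. This contradicts (B) and proves the claim.

In particular $\rho=2$. Say $\deg Q_1\le\deg Q_2$. For any $f_i$ of degree less than $\deg Q_2$ and any $\tau\in k$, a suitable $\gamma$ gives $Z_\gamma=Z(Q_1,Q_2+\tau f_i)$. Unless $f_i$ is proportional to $Q_1$, these sets cover a dense subset of $Z(Q_1)$, which is impossible. It follows that $\kappa$ is graded, that $Q_1,Q_2$ have degrees $a_1,a_2$, and that $Z(Q_1,Q_2)\subset\Theta$.

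Only finitely many planes $\kappa$ have these properties. Otherwise they would include almost all points of a complete curve of graded planes. The kernels of the planes on this curve sweep out a hypersurface cone in $\langle e_i\mid a_i\le a_2\rangle$. Its inverse image under $(f_i)_{a_i\le a_2}$ has codimension at most one. But this inverse image is covered by $\Theta$ and finitely many sets $Z(Q_1,Q_2)$, a contradiction.

Thus $\kappa$ is constant for general $(t,\eta)$. Make a constant graded change of basis so that $Q_1=f_1$ and $Q_2=f_2$. This preserves $N_{\ge0}$ and (3). With $F_3=\langle e_3,\dots,e_p\rangle$, we obtain the polynomial identity
$$\pi g(t)\,N_{\ge0}\,F_3=0.\tag{4}$$

We will deduce that $\pi g(r)v$ vanishes on a component $T$ of $Z(f_1,f_2)$, which contradicts $\operatorname{codim}V'=3$.

For a component $T$, let $(O,\mathfrak m_O)$ be the localization of $R$ at $I_T$. Some $f_i$ is a unit in $O$, so one of the $\nu_i$ gives $\nu\in N(O)$ with $\nu f=v$. Write its level one term as $\sum X^j\otimes\xi_j$. A subscript $j$ will denote the part involving only $j$-low indices. By (3),
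$$(f)_j\wedge(X^j)_j=0.$$
We may change the cocycle $(X^j)_j$ by any Koszul coboundary over $O$, by multiplying $\nu$ on the right by an element of $N_f$.

*Step 3: some component $T$ does not contain $V$.* Call $j$ *small* if $(f)_j$ vanishes on $T$. For the other $j$, the vector $(f)_j$ is unimodular over $O$, so we can make $(X^j)_j=0$.

Each root space of $\mathfrak n$ has a nonnegative multidegree in the $\xi_j$. Killing the root spaces that involve a non-small $\xi_j$ defines a group retraction $\nu\mapsto\nu^\flat$ preserving $N_{\ge0}$. The modification just made does not change $\nu^\flat$.

On $T$, the transition functions of the $\nu_i^\flat$ lie in $N_{\ge0}$, by (2) and the definition of small. Also $V\cap T$ has codimension at least two in $T$. Proposition 6 gives $\nu^\flat\in N_{\ge0}$ modulo $\mathfrak m_O$.

Over $K$, choose $\zeta\in N_f$ involving only small $\xi_j$ so that $\nu\zeta$ has all $(X^j)_j$ equal to zero. By (C), $\nu\zeta\in N_{\ge0}(K)$. Hence
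$$\nu(\nu^\flat)^{-1}=(\nu\zeta)\big((\nu\zeta)^\flat\big)^{-1}\in N_{\ge0}(K)\cap N(O)=N_{\ge0}(O).$$
So modulo $\mathfrak m_O$ we have $\nu\in N_{\ge0}$ and $f\in F_3$. By (4), $\pi g(r)v$ vanishes on $T$.

*Step 4: every component contains $V$.* Choose any component $T$. The ideal $(f_1,f_2)\subset J$ is not prime, since otherwise it would equal $J$.

Only those $j$ for which $1$ and $2$ are $j$-low need attention, since for the others $X^j\otimes\xi_j$ has no component of negative degree. For such a $j$, the homomorphism given by $\Phi_j$ on $(f_1,f_2)$ has negative degree. Apply Proposition 1, with $\mathfrak b$ the ideal of another component if there is one, and $\mathfrak b=I_T$ otherwise. It shows that this homomorphism vanishes modulo $\mathfrak m_O$. Since $(\Phi_j)_{12i}\equiv f_iX^j_{12}$ modulo $(f_1,f_2)$, we get
$$X^j_{12}\in\mathfrak m_O.\tag{5}$$

The partial derivatives of $f_1$ have degree less than $s$, so they do not all vanish on $V$, nor therefore on $T$. Thus $O/(f_1)$ is a discrete valuation ring. Lift a uniformizer to $\theta\in O$, and write
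$$f=f_1\bar e+\bar f.$$
Here $\bar e$ has first coordinate $1$, the vector $\bar f$ has first coordinate $0$, and each other coordinate of $\bar f$ is a unit times a power of $\theta$.

Write $(\bar f)_j=\theta^{m_j}w_j$ with $w_j$ unimodular. Then $(\bar e)_j$ and $w_j$ are part of a basis in which $(f)_j=(f_1,\theta^{m_j},0,\dots,0)$. The second Koszul cohomology of this sequence is generated by $(\bar e)_j\wedge w_j$. We may therefore assume that $(X^j)_j=\psi_j(\bar e)_j\wedge w_j$ with $\psi_j\in O$. Put
$$\Omega=\sum_j\psi_j\,\bar e\wedge w_j\otimes\xi_j,\qquad b=\nu\exp(-\Omega)\in N(O).$$

The element $\sum\psi_j\theta^{-m_j}\bar e\wedge\bar f\otimes\xi_j$ kills $f$ and differs from $\Omega$ by an element of $\mathfrak n_{\ge0}\otimes K$. It commutes with $\Omega$, by (2) applied to $\bar e$. Thus $\exp(\Omega)f\in N_{\ge0}(K)f$. The level one term of $b$ lies in $\mathfrak n_{\ge0}\otimes O$, so (C) gives $b\in N_{\ge0}(O)$.

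Now delete the $e_2$-coordinate from $\bar f$ and from each $w_j$. This gives $\widehat f\in F_3\otimes O$ and a new element $\widehat\Omega$. The same calculation shows that $\exp(\widehat\Omega)\widehat f\in N_{\ge0}(K)\widehat f$. By (4), $\pi g(r)$ kills $b\exp(\widehat\Omega)\widehat f$.

Modulo $\mathfrak m_O$ we have $\widehat f\equiv f$, and $\widehat\Omega\equiv\Omega$ by (5). So this vector is congruent to $v$, and again $\pi g(r)v$ vanishes on $T$. ∎

*End of the proof of Theorem 1.* By Propositions 5 and 7, $\det M(h)$ is a nonzero homogeneous polynomial of degree $(\widetilde p-2)\sigma$ in variables of nonnegative degree. Hence $\sigma\ge0$, which proves 4).

To prove 1), fix a general constant $h$, and write $\pi h=A\pi h^+$ as in Proposition 3 ii). The parts of $h^+v_\varepsilon$ of levels zero and one have the form $f^\varepsilon$ and $\varepsilon\sum\Phi_j^\varepsilon\otimes\xi_j$. They are polynomial in $\varepsilon$, with $f^0=f$ and $\Phi^0_j=\Phi_j$.

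We claim that $f^\varepsilon\wedge\Phi_j^\varepsilon=0$. This relation between levels zero and one holds on $\widetilde N\widetilde F$. It holds on $\widetilde Ge_1$, because by the Birkhoff decomposition a vector in this orbit lies in $\widetilde N\widetilde F$ or in $\ker\pi$. For $x\notin V$, the vector $v_\varepsilon(x)$ is approximated to any level by vectors of this orbit. This proves the claim.

At the generic point of $V$, three of the $f_i$ generate $I$. By (K), the corresponding component of some $\Phi_j$ is a unit there. The relation then shows that three of the $f_i^\varepsilon$ generate all the others near the generic point of $V\times\{0\}$. As this holds for general $h$, some component of $\mathcal Z$ of codimension at most three contains $\mathcal P\times V\times\{0\}$.

Substitute general forms for the coordinates of $\mathcal P$. The resulting zero set in $\mathbf A^{n+1}\times\mathbf A^1$ has a component of codimension at most three through $V\times\{0\}$. At $\varepsilon=0$ the equations are $M(h(x))f(x)=0$, and they define just $V$ near its general point. So this component is not contained in $\varepsilon=0$, and it is a flat family of cones over $\mathbf A^1$.

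By (A), its general fibre has codimension three and degree at most $\deg V'$. Its special fibre contains $V$. Therefore $\deg V\le\deg V'$. ∎

## 4.

In this section the characteristic is arbitrary. A *deformation with constant cohomology* of $V$ is a member of a flat family of schemes of codimension $c$ over an irreducible variety, which contains $V$ and in which all the $h^i(\mathcal I(t))$ are constant.

A *basic double link* replaces $I$ by $QI+\mathfrak a$, where $\mathfrak a\subset I$ is a complete intersection of height one less and $Q$ is a form of positive degree, regular modulo $\mathfrak a$. It is an elementary biliaison of height $\deg Q$.

**Theorem 2.** *Let $W\subset\mathbf P^n$ be any scheme of codimension $c$, with $3\le c\le n$. For every large $m$ there is a scheme $V$ such that:*

1. *$V$ is obtained from $W$ by three elementary biliaisons of total height $2m$, and $\deg V>\deg W$;*
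2. *neither $V$ nor any deformation of $V$ with constant cohomology admits a descending elementary biliaison.*

*Construction and proof of 1).* Choose a regular sequence $A=(A_1,\dots,A_{c-3})$ in $I_W$, with degree sum $\alpha$. Take $m>\alpha$ so large that $I_W$ is generated in degrees $\le m$ and $E(I_W)$ vanishes in degrees $\le-m$. Choose $x,y,z\in(I_W)_m$ and $u\in R_m$ such that $A,x,y,z,u$ is a regular sequence. Put
$$f=uy^4+x^3z^2,\qquad f'=uz^4-x^3y^2,\qquad f''=y^4(y^6+z^6),$$
$$I=(A,ux,f,f',f'')+u^2I_W,\qquad D=(A,u^2,ux,f,f',f'').$$
The scheme $V$ will be defined by $I$. The ring $R/(A)$ is flat over $k[u,x,y,z]$, so heights and colon ideals involving only these four forms can be computed as if they were variables.

Let $w=y^4+u^4$, $g=wy^4+x^6z^2$ and $g'=wz^4-x^6y^2$. Both $x,\,u^3(y^6+z^6),\,w$ and $g,g',u$ are regular sequences. Hence
$$I_1=wI_W+(A,x,u^3(y^6+z^6)),\qquad I_2=uI_1+(A,g,g')$$
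are basic double links, of heights $4m$ and $m$.

Put $\mathfrak c=(A,ux,f'')$. Since $f''=y^2g+z^2g'-u^4(y^6+z^6)$, we have $I_2=\mathfrak c+uwI_W+(g,g')$. Consider the matrix
$$\begin{pmatrix}u^2&f&f'\\uw&g&g'\end{pmatrix}.$$
The two minors using the first column are divisible by $ux$, and $fg'-f'g\equiv x^3f''$ modulo $ux$. So all its minors lie in $\mathfrak c$. Each row generates an ideal of height $c$ together with $\mathfrak c$.

The second row is therefore a multiple of the first by a unit of degree $3m$ in the total ring of fractions of $R/\mathfrak c$. This gives $I_2/\mathfrak c\cong(I/\mathfrak c)(-3m)$. Thus $I$ is unmixed, and the total height is $4m+m-3m=2m$.

Finally $I\subset I_W$, and $u$ is regular modulo $I_W$. Hence
$$D/I\cong(R/I_W)(-2m),\tag{6}$$
and $\deg V=\deg W+\deg(R/D)>\deg W$. ∎

For 2) we isolate the properties that prevent a descent. Over any extension field of $k$, say that an unmixed ideal $I$ of height $c$ *satisfies $(*)$* if there are forms $A$ of the above degrees, $u,\ell,\ell'$ of degree $m$, $q$ of degree $3m$, $f,f'$ of degree $5m$ and $f''$ of degree $10m$ such that:

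- $A,\ell,\ell'$ and $A,u,q,f''$ are regular sequences;
- $f,f'\in(A,\ell,\ell')\cap(A,u,q)$;
- $I\subset D\subset C$, where $D=(A,u\ell,u\ell',f,f',f'')$ and $C=(A,u,q,f'')$;
- the inclusion $E(D)\subset E(I)$ is an equality in degrees $\le-3m$, and $E(C)\subset E(D)$ is an equality in degrees $<-\alpha-9m$.

**Proposition 8.** *If $I$ satisfies $(*)$ and $\mathfrak a\subset I$ is a complete intersection of height $c-1$, then no homomorphism $I/\mathfrak a\to R/\mathfrak a$ of negative degree is injective.*

*Proof.* Let $a$ be the degree sum of $\mathfrak a$, and let $Q$ be one of its equations of largest degree. The forms of $D$ of degree $<5m$ lie in $D_1=(A,u\ell,u\ell')\subset(A,u)$, which has height $c-2$. Hence $\deg Q\ge5m$.

A nonzero homomorphism of negative degree has a nonzero class $\xi$ of degree $<-a$, so $\xi\in E(D)$. By Proposition 1, it suffices to find an unmixed $\mathfrak b\supsetneq\mathfrak a$ of height $c-1$ that kills $\xi$.

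Suppose that $a<\alpha+9m$. Then $\deg Q<10m$, so $Q\in(A,\ell,\ell')$, and the other equations have degree $<5m$. Take
$$\mathfrak b=D_1+(Q)=u(A,\ell,\ell')+(A,Q)\subset D.$$
It contains $\mathfrak a$, so $A,Q,u$ is a regular sequence. Thus $\mathfrak b$ is a basic double link of $(A,\ell,\ell')$, and it is unmixed. If $\mathfrak b=\mathfrak a$, then $D_1$ is generated by the other $c-2$ equations and is unmixed. This is false, because $u\notin D_1$ while $u(A,\ell,\ell')\subset D_1$.

Suppose that $a\ge\alpha+9m$. Then $\xi\in E(C)$. This module is generated in degree $-\alpha-14m$, so $a<\alpha+14m$. If $\deg Q<10m$, take $\mathfrak b=(A,u,q)$. Otherwise the other equations have degree $<5m$, and we take $\mathfrak b=(A,u,Q)$. In both cases $\mathfrak b$ is a complete intersection between $\mathfrak a$ and $C$. It contains $u\notin D$, so it differs from $\mathfrak a$. ∎

**Proposition 9.** *The ideal $I$ constructed above satisfies $(*)$. So does the generic fibre of any flat family with constant cohomology over a discrete valuation ring $O\supset k$ with residue field $k$ and special fibre $V$.*

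*Proof.* For $I$ itself take $\ell=u$, $\ell'=x$ and $q=x^3$. Only the last condition needs proof. Put $D_1=(A,u^2,ux)$ and $D_2=D_1+(f,f')$. We have
$$(A,u^2):ux=D_1:f=(A,u),$$
$$(D_1,f):f'=(A,u,xz^2),\qquad D_2:f''=(A,u,x^3).\tag{7}$$
To check these, use $uf,uf'\in D_1$, reduce modulo $u$, and use the identities
$$y^2f+z^2f'=u(y^6+z^6),\qquad z^4f-y^4f'=x^3(y^6+z^6).$$

All the colon ideals in (7) are complete intersections. Iterated mapping cones of Koszul complexes therefore resolve $R/D$ in length $c$. The last term has shifts $\alpha+9m$ and $\alpha+14m$, and all shifts of the preceding term are at least $3m$.

Thus $R/D$ is Cohen–Macaulay. The module $E(D)$ has generators in degrees $-\alpha-14m$ and $-\alpha-9m$, with relations in degrees $\le-3m$. Its submodule $E(C)$ contains the first generator, which gives one of the required equalities. By (6), $E(I)/E(D)$ embeds in $E(I_W)(2m)$, which gives the other.

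For the family we use the following remark. Let $\mathcal M$ be a finitely generated graded $R_O$-module, flat over $O$, with reduction $M$. Let $M'\subset M$ have generators and relations in degrees $\le\delta$ and agree with $M$ in these degrees. Then lifts of its generators generate a submodule with reduction $M'$ and with flat quotient. Indeed, they generate $\mathcal M$ in degrees $\le\delta$ by Nakayama's lemma, so all the relations lift.

Let $\mathcal I\subset R_O$ be the ideal of the family. By constancy of cohomology and local duality, $R_O/\mathcal I$ and $\operatorname{Ext}^c(R_O/\mathcal I,R_O)$ are flat over $O$ and commute with base change. By the remark, $E(D)$ lifts to a flat submodule of the latter.

Dualizing a resolution of this submodule gives a flat lift $R_O/\mathcal D$ of $R/D$. It is killed by $\mathcal I$, so $\mathcal I\subset\mathcal D$. The Hilbert function of $E(D)$ is the same on both fibres.

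By (7), the relations of $D_1$ and $D_2$ have degrees at most $3m$ and $8m$. The remark therefore gives flat lifts $\mathcal D_1\subset\mathcal D_2\subset\mathcal D$. Lift $A$ to $\mathcal D_1$ and work modulo this lift. Use tildes for the other lifts. We check three things.

i) The relation $x\cdot u^2-u\cdot ux=0$ lifts. Its coefficients lift to a regular sequence $\ell',\ell$. Hence $\mathcal D_1=\widetilde u(\ell,\ell')$ for a lift $\widetilde u$ of $u$.

ii) The relations $uf,uf'\in D_1$ lift. So the entries of $U(\widetilde f,\widetilde f')^{T}$ lie in $\mathcal D_1$, for a $2\times2$ matrix $U$ of forms of degree $m$ reducing to $u\cdot\mathrm{Id}$. Modulo $u$, the forms $f,f'$ become $x^3z^2,-x^3y^2$, which have no relation with coefficients of degree $m$. The same then holds for their lifts modulo $\widetilde u$. Thus $U$ is $\widetilde u$ times an invertible matrix over $O$. Cancelling $\widetilde u$ gives $\widetilde f,\widetilde f'\in(\ell,\ell')$.

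iii) The module $\mathcal D/\mathcal D_2$ is cyclic and flat. By (7), its annihilator is a complete intersection $(u_1,q)$ lifting $(u,x^3)$, and it contains $\mathcal D_2$. For degree reasons $\widetilde u\ell'\in(u_1)$. Since $\ell'$ is regular modulo $u_1$, we get $(u_1)=(\widetilde u)$. Hence $\widetilde f,\widetilde f'\in(\widetilde u,q)$.

Lifts of regular sequences are regular, so the first three conditions of $(*)$ hold on the generic fibre. The last holds because the three modules $E(C)$, $E(D)$ and $E(I)$ have the same Hilbert functions on both fibres. ∎

*Proof of Theorem 2, part 2).* Suppose that a deformation $V_1$ of $V$ with constant cohomology admits a descending elementary biliaison. Pull the family back to a smooth irreducible curve through the two points.

Over the local ring at $V_1$, the complete intersection lifts, and so does the class in (1). The resulting homomorphism of negative degree is injective, because its reduction is injective and its target is flat. So the generic fibre has an injective homomorphism of negative degree.

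But Proposition 9, applied at $V$, shows that the generic fibre satisfies $(*)$. This contradicts Proposition 8. ∎

## 5.

We first determine the exact range of the unrestricted statement.

**Theorem 3.** *For a biliaison class of codimension $c\ge2$ in $\mathbf P^n$, the following are equivalent:*

1. *every member is obtained from one of least degree by ascending elementary biliaisons;*
2. *the same holds up to a final deformation with constant cohomology;*
3. *$c=2$.*

*In particular, no class of codimension at least three has the Lazarsfeld–Rao property.*

*Proof.* The implication 3) ⇒ 1) is the theorem of Strano and Hartshorne ([S]; [H1, 2.4 and 2.10]). The implication 1) ⇒ 2) is trivial.

If $c\ge3$, take $V$ as in Theorem 2. None of its deformations with constant cohomology has least degree, and none is the result of an ascending elementary biliaison. So 2) fails. ∎

In a non-ACM class the same proof works with leftmost shift in place of least degree, since the total height in Theorem 2 is positive.

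Theorem 1 answers the question of [MN] on degree and shift for integral schemes of codimension three.

**Corollary.** *In characteristic zero, an integral member of a non-ACM class of codimension three has least degree if and only if it has leftmost shift. In particular, all integral members of leftmost shift have the same degree.*

We end with three special cases of Theorem 1.

1) If $C$ is an integral curve of degree $>1$ in a hyperplane $\mathbf P^3\subset\mathbf P^4$, then $d=e(C)+3$. So $C$ is minimal in $\mathbf P^4$ exactly when it lies on no surface of $\mathbf P^3$ of degree $\le e(C)+3$. This is the condition of [LR].

2) The condition $J=0$ means $2s(V)\ge e(V)+n+1$. For ACM schemes this is the inequality under which Huneke and Ulrich [HU] proved that $V$ is not in the linkage class of a complete intersection.

3) Let $C\subset\mathbf P^4$ be an integral curve of degree at least $7$ on a smooth cubic scroll, with $e(C)=0$, for example a smooth curve of degree $7$ and genus $3$. Here $s(C)=d=2$, so the inequality in 2) fails. By Bézout's theorem $J$ is the ideal of the scroll. Hence $C$ is minimal by 3) c).
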